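\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Rmil}{\mathrm{Rmil}}
\newcommand{\Lmap}{\mathrm{Lmap}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\tCyc}{\widetilde{\mathrm{Cyc}}}
\newcommand{\tsor}{\widetilde{sor}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tSE}{\widetilde{\mathrm{SE}}}
\newcommand{\hSE}{\widehat{\mathrm{SE}}}

\begin{document}
\begin{center}
{\large\bf The Sorting Index and Codes of Affine Permutations}
\end{center}
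\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Foata-Han bijection on $S_n$, and its type $B$ analogue due to Chen, Gong and Guo, carry inversions and right-to-left minima to the sorting index and cycles, and they keep the left-to-right maxima. We extend both bijections to periodic permutations of the integers, whose orbits may be infinite. On the affine symmetric group we define a Mahonian sorting index and a cycle statistic, and we give a bijection that transforms $(inv,\Rmil,\Lmap)$ to $(\tsor,\tCyc,\Lmap)$. On the larger set of periodic permutations with nonnegative average displacement we give a second bijection, for which the cycle statistic is simply the set of minima of the finite cycles. This cannot be achieved inside the affine symmetric group: for $n\geq3$, no class function, reflection length included, can serve as the number of cycles if the left-to-right maxima are to be kept. We also obtain product formulas on periodic Ferrers boards and an affine form of the equidistribution of six pairs of set-valued statistics. Both bijections lift to signed periodic permutations, and on $B_n$ the lifts reduce to the bijection of Chen, Gong and Guo.
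\end{abstract}

\section{Introduction}

The subject of this paper is the sorting index $sor$ of Petersen \cite{Petersen}, found independently by Wilson \cite{Wilson}, and its extension to periodic permutations of the integers.

We begin with the finite case. Write $[n]=\{1,\ldots,n\}$ and let $\sigma\in S_n$. Starting from $j$, follow the cycle of $j$ backwards, and let $b_j$ be the first element reached that is at most $j$. The sequence $(b_1,\ldots,b_n)$ is the B-code of Foata and Han \cite{FH}. As Chen, Gong and Guo \cite{CGG} pointed out,
$$sor(\sigma)=\sum_{j=1}^n(j-b_j).$$
Let $\Cyc$, $\Rmil$ and $\Lmap$ denote the sets of cycle minima, of right-to-left minimum letters and of left-to-right maximum places. Foata and Han constructed a bijection on $S_n$ from the B-code and a second code, the A-code. It was shown in \cite{CGG} that this bijection transforms
\begin{equation}\label{finiteA}
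(inv,\Rmil,\Lmap)\quad\text{to}\quad(sor,\Cyc,\Lmap),
\end{equation}
which answered a question of Petersen. The main theorem of \cite{CGG} is a bijection on the group $B_n$ of signed permutations that transforms
\begin{equation}\label{finiteB}
(inv_B,{\rm Rmil_B},{\rm Lmap_B})\quad\text{to}\quad(sor_B,{\rm Cyc_B},{\rm Lmap_B}).
\end{equation}
In both cases the six ordered pairs formed from the three set-valued statistics are equidistributed. In type $A$ this refines a theorem of Cori \cite{Cori}.

Poznanovi\'c \cite{Poz} added the left-to-right maximum letters to (\ref{finiteA}) and proved equidistributions on Ferrers boards in types $A$, $B$ and $D$. Eu, Lo and Wong \cite{ELW} treated colored permutations, recording the color of each cycle and each extremal letter, and they refined the results in type $D$. All of this work concerns finite groups.

We shall remove the finiteness from (\ref{finiteA}) and (\ref{finiteB}). A \emph{periodic permutation} is a bijection $\sigma\colon\Z\to\Z$ with $\sigma(i+n)=\sigma(i)+n$. It is determined by its window $[\sigma(1),\ldots,\sigma(n)]$, and its average displacement
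$$av(\sigma)=\frac1n\sum_{i=1}^n(\sigma(i)-i)$$
is an integer. Let $\hS_n$ be the group of periodic permutations, and put
$$\tS_n=\{\sigma\in\hS_n: av(\sigma)=0\},\qquad \hS_n^+=\{\sigma\in\hS_n: av(\sigma)\geq0\}.$$
For $n\geq2$, the group $\tS_n$ is the affine symmetric group, the Coxeter group of type $\widetilde A_{n-1}$, see \cite[Section 8.3]{BBbook}. We regard $S_n$ as a subgroup of $\tS_n$ by periodic extension. We write $\Rec\,\sigma$ for the set of left-to-right maxima of $\sigma$, each recorded with both its place and its letter.

The difficulty lies in the infinite orbits. If an orbit comes down from $+\infty$, the rule defining $b_j$ may never stop. Setting $b_j=j$ in that event loses information: the elements $[4,0,2]$, $[4,2,0]$ and $[4,-1,3]$ of $\tS_3$ would all receive the code $(-2,2,3)$. Our remedy is to store the missing information on the orbits that go up to $+\infty$. We shall do this in two ways.

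The first way gives a sorting index on $\hS_n^+$ and a bijection $\phi$ on $\hS_n^+$ that preserves $\Rec$. For $\sigma\in\tS_n$ it satisfies
$$(inv,\Rmil,\Rec)~\sigma=(sor,\Cyc,\Rec)~\phi(\sigma),$$
where $\Cyc$ is the set of minima of the finite cycles (Theorem \ref{thm-plus}).

The second way stays inside the Coxeter group. It gives statistics $\tsor$ and $\tCyc$ and a bijection $\widetilde\phi$ on $\tS_n$ such that
$$(inv,\Rmil,\Rec)~\sigma=(\tsor,\tCyc,\Rec)~\widetilde\phi(\sigma)$$
(Theorem \ref{thm-affine}). On all elements of finite order, $\tsor$ and $\tCyc$ are given by the classical rules. We deduce that
\begin{equation}\label{bott}
\sum_{\sigma\in\tS_n}q^{\tsor(\sigma)}\prod_{j\in\tCyc\,\sigma\cap[n]}t_j
=\prod_{j=1}^n\Big(t_j+\frac q{1-q}\Big)-\Big(\frac q{1-q}\Big)^n.
\end{equation}
For $t_1=\cdots=t_n=1$ this is Bott's series $(1-q^n)/(1-q)^n$, so $\tsor$ is Mahonian. Similar formulas hold on every periodic Ferrers board.

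One would like to have the Coxeter group and a class function, such as reflection length, at the same time. Theorem \ref{thm-no} shows that no bijection preserving $\Rec$ can achieve this when $n\geq3$. Finally, we lift both bijections to signed periodic permutations (Theorem \ref{thm-signed}), and (\ref{finiteB}) becomes a special case.

Two limitations should be stated. For elements of infinite order, our sorting indices are defined by codes, and we do not derive them from a factorization into reflections. Also, signed periodic permutations do not form an affine Coxeter group of type $B$, $C$ or $D$, and we have no analogue of our results for the other affine types.

\section{The A-code of a periodic permutation}

In this section we extend the A-code to $\hS_n^+$ and show how to read $inv$, $\Rmil$ and $\Rec$ from it.

For $\sigma\in\hS_n$ the differences $\sigma(i)-i$ are bounded, so the sets counted below are finite. The \emph{inversion table} of $\sigma$ is the periodic sequence
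$$d_i(\sigma)=|\{k>i:\sigma(k)<\sigma(i)\}|,$$
and $inv(\sigma)=d_1(\sigma)+\cdots+d_n(\sigma)$. On $\tS_n$ this is the Coxeter length. We define
\begin{align*}
\Rmil\,\sigma&=\{\sigma(i):\sigma(k)>\sigma(i)\text{ for all }k>i\},\\
\Rec\,\sigma&=\{(i,\sigma(i)):\sigma(k)<\sigma(i)\text{ for all }k<i\}.
\end{align*}
The elements of $\Rec\,\sigma$ are called \emph{records}, and $\Lmap\,\sigma$ is the set of their first coordinates. A subset of $\Z$ is \emph{periodic} if it is invariant under $j\mapsto j\pm n$.

\begin{lemm}\label{lem-flux}
For $\sigma\in\hS_n$ and $i,j\in\Z$, we have
$$|\{k>i:\sigma(k)\leq j\}|-|\{k\leq i:\sigma(k)>j\}|=j-i-av(\sigma).$$
\end{lemm}

\pf The left side goes up by $1$ when $j$ increases by $1$, and it goes down by $1$ when $i$ increases by $1$. So it equals $j-i-C$ for a constant $C$. Now take $j=i$ and sum over $i\in[n]$. By periodicity, the second term sums to $\sum_{k=1}^n\max(\sigma(k)-k,0)$ and the first to $\sum_{k=1}^n\max(k-\sigma(k),0)$. Hence $nC=n\,av(\sigma)$. \qed

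The case $j=\sigma(i)$ reads
\begin{equation}\label{disp}
\sigma(i)-i=av(\sigma)+d_i(\sigma)-|\{k<i:\sigma(k)>\sigma(i)\}|.
\end{equation}
We need the following result, which is trivial for $n=1$.

\begin{theo}[Bj\"orner and Brenti \cite{BB}]\label{thm-BB}
The map $\sigma\mapsto(d_1(\sigma),\ldots,d_n(\sigma))$ is a bijection from $\tS_n$ to the set of vectors of nonnegative integers with at least one zero entry.
\end{theo}

Adding a constant to all values of $\sigma$ changes $av(\sigma)$ by that constant and leaves the table unchanged. Thus for every prescribed value of $av$, each such vector is the table of exactly one element of $\hS_n$.

A \emph{code} is an integer sequence $c=(c_j)_{j\in\Z}$ with $c_j\leq j$ and $c_{j+n}=c_j+n$. We display it as $(c_1,\ldots,c_n)$, and we put
$$\|c\|=\sum_{j=1}^n(j-c_j),\qquad \Max\,c=\{j:c_j=j\},$$
$$\Rec\,c=\{(c_j,j):c_k>c_j\text{ for all }k>j\}.$$
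Let $\hSE_n$ be the set of all codes, and let $\tSE_n$ be the set of codes with $\Max\,c\neq\emptyset$.

For $\sigma\in\hS_n^+$, let $m_j$ be the least $i$ with $\sigma(i)\geq j$. Lemma \ref{lem-flux}, applied to the pair $(j,j-1)$, shows that some $k\leq j$ has $\sigma(k)\geq j$. Hence $m_j\leq j$. We say that a code $c$ \emph{fits} $\sigma$ if $c_j\geq m_j$ for all $j$, with equality whenever $\sigma(m_j)=j$.

\begin{lemm}\label{lem-fit}
If $c$ fits $\sigma$, then $m_j=\min_{k\geq j}c_k$ for all $j$, and $\Rec\,c=\Rec\,\sigma$.
\end{lemm}

\pf For $k\geq j$ we have $c_k\geq m_k\geq m_j$. For $k=\sigma(m_j)$ we have $k\geq j$ and $m_k=m_j$, so that $c_k=m_j$. This proves the first assertion. It follows that
$$m_j=\min(\sigma^{-1}(j),m_{j+1})=\min(c_j,m_{j+1}).$$
Therefore both $\Rec\,\sigma$ and $\Rec\,c$ consist of the pairs $(m_j,j)$ with $m_j<m_{j+1}$. \qed

We define the \emph{A-code} $a$ of $\sigma\in\hS_n^+$ by
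$$a_j=p-|\{i<p:\sigma(i)>j\}|,\qquad\text{where }p=\sigma^{-1}(j).$$
For $\sigma\in S_n$ and $j\in[n]$, this is the place of $j$ after the larger letters are deleted, so we recover the A-code of \cite{FH}.

\begin{theo}\label{thm-A}
The {\rm A-code} is a bijection from $\hS_n^+$ to $\hSE_n$, and it maps $\tS_n$ onto $\tSE_n$. The {\rm A-code} $a$ of $\sigma$ fits $\sigma$, and $\|a\|=inv(\sigma)+n\,av(\sigma)$. Moreover, $\Max\,a=\Rmil\,\sigma$ if $av(\sigma)=0$.
\end{theo}

\pf By (\ref{disp}),
\begin{equation}\label{acode}
j-a_j=av(\sigma)+d_{\sigma^{-1}(j)}(\sigma).
\end{equation}
This gives the formulas for $\|a\|$ and $\Max\,a$. Let $\pi(k)=-\sigma^{-1}(-k)$. The map $\sigma\mapsto\pi$ is an involution on $\hS_n$ that preserves $av$, and $d_{-j}(\pi)=d_{\sigma^{-1}(j)}(\sigma)$. By Theorem \ref{thm-BB} and (\ref{acode}), the A-code therefore maps the elements with $av=k$ bijectively to the codes with $\min_j(j-a_j)=k$, for every $k\geq0$.

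The places counted in the definition of $a_j$ lie in the interval $[m_j,p-1]$. Hence $a_j\geq m_j$, with equality if $p=m_j$. \qed

\section{A bijection on $\hS_n^+$}

In this section we analyze the orbits of a periodic permutation, and we use them to define a B-code that detects the finite cycles.

Let $\sigma\in\hS_n$ and $i\in\Z$. Since $\sigma$ permutes the residues modulo $n$, we have $\sigma^m(i)=i+kn$ for some $m\geq1$ and some $k$. The orbit of $i$ is a finite cycle if $k=0$. It is \emph{rising}, running from $-\infty$ to $+\infty$, if $k>0$. It is \emph{falling}, running from $+\infty$ to $-\infty$, if $k<0$. Every infinite orbit crosses the gap between $0$ and $1$, so there are finitely many of them. Let $K$ be the number of rising orbits and $K'$ the number of falling orbits. Counting the crossings by Lemma \ref{lem-flux}, we get
\begin{equation}\label{av}
av(\sigma)=K-K'.
\end{equation}
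We write $\Cyc\,\sigma$ for the set of minima of the finite cycles.

Call $j$ \emph{low} if $\sigma^{-m}(j)\geq j$ for all $m\geq1$, and \emph{escaping} if $\sigma^m(j)>j$ for all $m\geq1$. Let $L$ and $E$ be the sets of low and of escaping integers, and let $Q$ be the complement of $L\cup E$. The set $L$ consists of $\Cyc\,\sigma$ and of the terms of falling orbits that are smaller than all earlier terms. The set $E$ consists of the terms of rising orbits that are smaller than all later terms. So $L$, $E$ and $Q$ are disjoint periodic sets. Every orbit meets $L\cup E$, and an infinite orbit meets it infinitely often in both directions.

For $x\in L\cup E$, let $x^+$ be the next term of the orbit of $x$ that lies in $L\cup E$. If $x\in L$, then $x^+$ is the first later term that is at most $x$. If $x\in E$, then $x^+$ is the smallest later term. Thus $x\mapsto x^+$ permutes each of $L$ and $E$, with $x^+\leq x$ on $L$ and $x^+>x$ on $E$. Let
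$$w_x=x~\sigma(x)~\sigma^2(x)\cdots\sigma^{-1}(x^+)$$
be the part of the orbit from $x$ up to, but not including, its next visit to $L\cup E$. The words $w_x$ partition $\Z$, and
\begin{equation}\label{word}
\text{every letter of $w_x$ after the first is larger than both $x$ and $x^+$.}
\end{equation}

For $j\notin L$ the rule of Foata and Han applies: let $\beta_j$ be the first of $\sigma^{-1}(j),\sigma^{-2}(j),\ldots$ that is smaller than $j$. By (\ref{word}), we have $\beta_{x^+}=x$ for $x\in E$. If $j\in Q$ occurs in $w_x$, then $\beta_j$ is the nearest smaller letter to the left of $j$ in $w_x$.

For $j\in L$, each rising orbit contains exactly one $x\in E$ with $x<j<x^+$. List these elements as
$$p_1(j)>p_2(j)>\cdots>p_K(j),$$
and put $p_0(j)=j$. A \emph{ranking} of $\sigma$ is a function $r\colon L\to\{0,1,\ldots,K\}$ with $r_{j+n}=r_j$. It determines a code $c$ by
\begin{equation}\label{ranked}
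c_j=\begin{cases}\beta_j,&\text{if }j\notin L,\\ p_{r_j}(j),&\text{if }j\in L.\end{cases}
\end{equation}

Our aim is to show that $c$ retains everything about $\sigma$ except the map $j\mapsto j^+$ on $L$. Regard an arbitrary code $c$ as the map $j\mapsto c_j$ on $\Z$, and let
$$E(c)=\{j: c^m(j)=j-kn\text{ for some }m,k\geq1\}.$$
The residues of the elements of $E(c)$ form a union of cycles of the map that $c$ induces on $\Z/n\Z$. So $c$ permutes $E(c)$, and $c_j<j$ there. For $x\in E(c)$, let $x^+$ be the element of $E(c)$ that $c$ maps to $x$. Let $L(c)$ be the set of $j\notin E(c)$ such that either $c_j=j$, or $c_j=x\in E(c)$ and $j<x^+$. A permutation $g$ of a periodic set is called \emph{descending} if $g(j+n)=g(j)+n$ and $g(j)\leq j$ for all $j$.

\begin{prop}\label{prop-main}
Given $\sigma\in\hS_n$ and a ranking $r$ of $\sigma$, define $c$ by {\rm(\ref{ranked})} and put $g(j)=j^+$ for $j\in L$. Then $E=E(c)$ and $L=L(c)$, and the two meanings of $x^+$ agree on $E$. In particular, $K$ and $r$ are determined by $c$. The map $(\sigma,r)\mapsto(c,g)$ is a bijection onto the set of all pairs consisting of a code $c$ and a descending permutation $g$ of $L(c)$.
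\end{prop}

\pf The map $c$ permutes $E$ with $c_{x^+}=x<x^+$, so $E\subseteq E(c)$. Starting from $Q$, its iterates reach $L\cup E$. It sends an element of $L$ either to itself or into $E$. Hence the iterates of any $j\notin E$ eventually become constant or stay in the periodic set $E$, and so $j\notin E(c)$. Thus $E=E(c)$, with the same $x^+$.

The inclusion $L\subseteq L(c)$ follows from (\ref{ranked}). If $j\in Q$, then $c_j<j$. If moreover $c_j=x\in E$, then $j$ occurs in $w_x$, and $j>x^+$ by (\ref{word}). Hence $L=L(c)$.

We now use a standard fact, see \cite[Section 1.5]{Stanley}. Let $T$ be a finite rooted tree on a set of integers in which each child is larger than its parent. Then there is exactly one arrangement of the vertices, beginning with the root, in which the parent of every other vertex is the nearest smaller letter to its left. Indeed, the largest vertex must come immediately after its parent, and we may delete it and use induction. Call this arrangement the word of $T$.

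Let $c$ be any code, and let $g$ be a descending permutation of $L(c)$. Put $x^+=g(x)$ for $x\in L(c)$, and let $Q(c)$ be the complement of $L(c)\cup E(c)$. For $j\in Q(c)$ we have $c_j<j$. The iterates of $j$ leave $Q(c)$ within $n$ steps, for otherwise two iterates in $Q(c)$ would be congruent modulo $n$ and would lie in $E(c)$. Declare $c_j$ to be the parent of each $j\in Q(c)$. This splits $\Z$ into trees $T_x$ rooted at the elements $x\in L(c)\cup E(c)$. The trees are finite, since they have depth at most $n$ and the numbers $j-c_j$ are bounded.

If $(c,g)$ comes from $(\sigma,r)$, then $w_x$ is the word of $T_x$. So $\sigma$ sends each letter of this word to the next one, and it sends the last letter to $x^+$. This proves that the map is injective.

For arbitrary $(c,g)$, the same rule defines an element $\sigma\in\hS_n$. Every vertex of $T_x$ other than $x$ is larger than both $x$ and $x^+$. This is clear for $x\in L(c)$. For $x\in E(c)$ it holds because a child $j$ of $x$ lies outside $L(c)\cup E(c)$, which forces $j>x^+$. Consequently:
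\begin{itemize}
\item an element $x\in L(c)$ is low for $\sigma$, since the earlier terms of its orbit lie in trees $T_y$ with $y\geq x$;
\item an element $x\in E(c)$ is escaping, since the later terms of its orbit lie in $T_x\setminus\{x\}$ or in trees $T_y$ with $y>x$;
\item any other vertex of $T_x$ is neither low nor escaping, since it comes after $x$ and before $x^+$ and is larger than both.
\end{itemize}
Thus $L=L(c)$ and $E=E(c)$, with the prescribed $x^+$, and $\beta_j=c_j$ for $j\notin L$. By the definition of $L(c)$, for each $j\in L$ we have $c_j=p_{r_j}(j)$ for a unique $r_j$. So $(c,g)$ comes from $(\sigma,r)$. \qed

It remains to encode $g$. For a periodic permutation $g$ of a periodic set $L$, put
$$d_j(g)=|\{k\in L:k>j,\ g(k)<g(j)\}|.$$
The next lemma is, up to reflection, the encoding of juggling patterns by cards due to Ehrenborg and Readdy \cite{ER}. We derive it from Theorem \ref{thm-BB}.

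\begin{lemm}\label{lem-juggle}
Let $L$ be a nonempty periodic set. Associate with a descending permutation $g$ of $L$ its number $K'$ of infinite orbits and its table $d=d(g)$. This is a bijection onto the pairs $(K',d)$ such that $K'\geq0$ and $d\colon L\to\{0,1,\ldots,K'\}$ is periodic and takes the value $0$. Moreover, $g(j)=j$ if and only if $d_j=K'$.
\end{lemm}

\pf Identify $L$ with $\Z$ by an increasing bijection. The periodic permutations of $L$ then become the elements of $\hS_m$, where $m=|L\cap[n]|$. If $g$ is descending, then $K'=-av(g)$ by (\ref{av}), and Lemma \ref{lem-flux} shows that
$$|\{k\geq j:g(k)<j\}|=K'$$
for every $j$. The set counted by $d_j$ is contained in this set. The two sets are equal if $g(j)=j$. Otherwise, $j$ belongs only to the larger one. Hence $d_j\leq K'$, with equality exactly when $g(j)=j$.

Conversely, let $(K',d)$ be as in the statement. By Theorem \ref{thm-BB} there is a unique $g\in\hS_m$ with $av(g)=-K'$ and table $d$. By (\ref{disp}), $g(j)-j\leq d_j-K'\leq0$. \qed

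When $g$ is the map $j\mapsto j^+$ on the low integers of $\sigma$, its infinite orbits correspond to the falling orbits of $\sigma$. So the two uses of $K'$ agree.

\begin{lemm}\label{lem-ranked-fit}
For $\sigma\in\hS_n^+$ and any ranking of $\sigma$, the code {\rm(\ref{ranked})} fits $\sigma$.
\end{lemm}

\pf If $c_j=\beta_j$, then $\sigma(c_j)\geq j$. If $c_j=x\in E$ with $x<j<x^+$, then $\sigma(x)\geq x^+>j$ by (\ref{word}). In both cases $c_j\geq m_j$. The same inequality holds if $c_j=j$, since $m_j\leq j$.

Now suppose that $\sigma(m_j)=j$. If $m_j<j$, then $c_j=\beta_j=m_j$. If $m_j=j$, then $m_j\leq c_j\leq j$ gives equality. \qed

Let $\sigma\in\hS_n^+$, so that $K'\leq K$ by (\ref{av}). We define the \emph{B-code} $b$ of $\sigma$ to be the code (\ref{ranked}) for the ranking
$$r_j=K'-d_j(g),$$
and we define the \emph{sorting index} by $sor(\sigma)=\|b\|$. If $\sigma$ has finite order, then $K=0$, and $b$ is given by the rule of Foata and Han.

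For example, let $\sigma=[7,1,5,-1,3]\in\tS_5$. Its orbits are the translates of the cycle $(3~5)$, together with
$$\cdots\to1\to7\to6\to12\to11\to\cdots\qquad\text{and}\qquad\cdots\to9\to4\to-1\to\cdots.$$
Thus $K=K'=1$, $E=1+5\Z$ and $L=\{3,4\}+5\Z$. We have $\beta_1=\beta_2=-4$, $\beta_5=3$ and $p_1(3)=p_1(4)=1$. Since $d_3(g)=1$ and $d_4(g)=0$, the B-code is $(-4,-4,3,1,3)$, and $sor(\sigma)=16$.

\begin{theo}\label{thm-B}
The {\rm B-code} is a bijection from $\hS_n^+$ to $\hSE_n$. The {\rm B-code} $b$ of $\sigma$ fits $\sigma$, and $\Max\,b=\Cyc\,\sigma$.
\end{theo}

\pf Fix a code $c$, and let $L$, $K$ and $r$ be the data that it determines. By Proposition \ref{prop-main} and (\ref{av}), the elements of $\hS_n^+$ with B-code $c$ correspond to the descending permutations $g$ of $L$ with $K'\leq K$ and $d(g)=K'-r$.

If $L$ is empty, then there is one such $g$. Otherwise, the condition that $d(g)$ has minimum $0$ forces $K'=\max r$, which is at most $K$. By Lemma \ref{lem-juggle}, exactly one $g$ has this value of $K'$ and the table $K'-r$. So the B-code is a bijection.

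It fits $\sigma$ by Lemma \ref{lem-ranked-fit}. Finally, $b_j=j$ if and only if $j\in L$ and $d_j(g)=K'$. By Lemma \ref{lem-juggle} this means that $j\in L$ and $j^+=j$, that is, $j\in\Cyc\,\sigma$. \qed

Theorems \ref{thm-A} and \ref{thm-B}, together with Lemma \ref{lem-fit}, give our first extension of (\ref{finiteA}).

\begin{theo}\label{thm-plus}
The map $\phi=(\text{\rm B-code})^{-1}\circ\text{\rm A-code}$ is a bijection on $\hS_n^+$, and for every $\sigma\in\hS_n^+$,
$$(inv+n\,av,\Rec)~\sigma=(sor,\Rec)~\phi(\sigma).$$
It maps $\tS_n$ onto the set of elements of $\hS_n^+$ that have a finite cycle, and for $\sigma\in\tS_n$,
$$(inv,\Rmil,\Rec)~\sigma=(sor,\Cyc,\Rec)~\phi(\sigma).$$
\end{theo}

\section{A bijection on affine permutations}

The map $\phi$ does not preserve $\tS_n$. In this section we change the ranking so as to stay in the Coxeter group, and we show that the cycle statistic must then change as well.

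Let $\sigma\in\tS_n$, so that $K'=K$. The \emph{affine B-code} $\tilde b$ of $\sigma$ is the code (\ref{ranked}) for the ranking
$$r_j=d_j(g).$$
We define $\tsor(\sigma)=\|\tilde b\|$ and
$$\tCyc\,\sigma=\{j\in L: k^+>j^+\text{ for all }k\in L\text{ with }k>j\}.$$
If $\sigma$ has finite order, then $\tilde b=b$, and $\tCyc\,\sigma$ is the set of cycle minima. For $\sigma=[7,1,5,-1,3]$ we find $\tilde b=(-4,-4,1,4,3)$, so that $\tsor(\sigma)=15$ and $\tCyc\,\sigma=4+5\Z$.

\begin{theo}\label{thm-tB}
The affine {\rm B-code} is a bijection from $\tS_n$ to $\tSE_n$. The affine {\rm B-code} $\tilde b$ of $\sigma$ fits $\sigma$, and $\Max\,\tilde b=\tCyc\,\sigma$.
\end{theo}

\pf Fix a code $c$, with data $L$, $K$ and $r$. The elements of $\tS_n$ with affine B-code $c$ correspond to the descending permutations $g$ of $L$ with $K'=K$ and $d(g)=r$.

If $L$ is empty, then $\Max\,c$ is empty. In this case $K'=0$ while $K\geq1$, because every orbit meets $L\cup E$. So there is no such $g$. If $L$ is nonempty, then Lemma \ref{lem-juggle} gives exactly one such $g$ when $r$ takes the value $0$, and none otherwise. Since $r_j=0$ means $c_j=j$, the first assertion follows.

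The code fits $\sigma$ by Lemma \ref{lem-ranked-fit}, and $\tCyc\,\sigma$ is the set of $j\in L$ with $d_j(g)=0$. \qed

Comparing Theorems \ref{thm-A} and \ref{thm-tB}, we arrive at the affine form of (\ref{finiteA}).

\begin{theo}\label{thm-affine}
The map $\widetilde\phi=(\text{\rm affine B-code})^{-1}\circ\text{\rm A-code}$ is a bijection on $\tS_n$, and for every $\sigma\in\tS_n$,
$$(inv,\Rmil,\Rec)~\sigma=(\tsor,\tCyc,\Rec)~\widetilde\phi(\sigma).$$
\end{theo}

For instance, $[7,6,3,-6,5]$ has $15$ inversions and A-code $(-4,-4,1,4,3)$, so $\widetilde\phi$ sends it to $[7,1,5,-1,3]$. On $S_n$, both $\phi$ and $\widetilde\phi$ reduce to the bijection of Foata and Han. The entries of the three codes are defined without reference to the window. Hence both maps commute with conjugation by $i\mapsto i+1$, and they do not change if $n$ is replaced by a multiple of $n$.

We next restrict to a periodic Ferrers board. Let $h\colon\Z\to\Z$ be weakly increasing, with $h(i)\geq i$ and $h(i+n)=h(i)+n$. Write $\sigma\leq h$ if $\sigma(i)\leq h(i)$ for all $i$, and put $e_j=|\{i<j:h(i)\geq j\}|$. When $h(n)=n$, the following formulas reduce to one of Poznanovi\'c \cite{Poz}.

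\begin{coro}\label{cor-board}
Both $\phi$ and $\widetilde\phi$ preserve the condition $\sigma\leq h$. Moreover,
\begin{align*}
\sum_{\sigma\in\hS_n^+,\ \sigma\leq h}q^{sor(\sigma)}\prod_{j\in\Cyc\,\sigma\cap[n]}t_j
&=\prod_{j=1}^n(t_j+q+\cdots+q^{e_j}),\\
\sum_{\sigma\in\tS_n,\ \sigma\leq h}q^{\tsor(\sigma)}\prod_{j\in\tCyc\,\sigma\cap[n]}t_j
&=\prod_{j=1}^n(t_j+q+\cdots+q^{e_j})-\prod_{j=1}^n(q+\cdots+q^{e_j}).
\end{align*}
\end{coro}

\pf The least $i$ with $h(i)\geq j$ is $j-e_j$, and it increases weakly with $j$. We have $\sigma\leq h$ if and only if $m_j\geq j-e_j$ for all $j$. If $c$ fits $\sigma$, then by Lemma \ref{lem-fit} this is equivalent to $j-c_j\leq e_j$ for all $j$. All three codes fit $\sigma$, which proves the first assertion. The formulas follow by summing over the codes in $\hSE_n$, or in $\tSE_n$, that satisfy these bounds. \qed

Summing over all of $\tSE_n$ gives (\ref{bott}).

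Let $\mathbf i$ denote the map $\sigma\mapsto\sigma^{-1}$. On $\tS_n$ it preserves $inv$ and exchanges $\Rmil$ with $\Lmap$. Put $\tsor{}^*=\tsor\circ\mathbf i$ and $\tCyc{}^*=\tCyc\circ\mathbf i$. Since $\tS_n$ is infinite, we attach a Mahonian statistic to each of the six pairs of Foata and Han.

\begin{theo}\label{thm-six}
The following six triples are equidistributed over $\tS_n$, by means of the indicated bijections:
\begin{gather*}
(\tsor{}^*,\tCyc{}^*,\Rmil)\stackrel{\mathbf i}{\longrightarrow}
(\tsor,\tCyc,\Lmap)\stackrel{\widetilde\phi^{-1}}{\longrightarrow}
(inv,\Rmil,\Lmap)\\
\stackrel{\mathbf i}{\longrightarrow}(inv,\Lmap,\Rmil)
\stackrel{\widetilde\phi}{\longrightarrow}(\tsor,\Lmap,\tCyc)
\stackrel{\mathbf i}{\longrightarrow}(\tsor{}^*,\Rmil,\tCyc{}^*).
\end{gather*}
On the elements of $\hS_n^+$ that have a finite cycle, the involution $\phi\circ\mathbf i\circ\phi^{-1}$ preserves $sor$ and exchanges $\Cyc$ with $\Lmap$.
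\end{theo}

\pf Combine the properties of $\mathbf i$ with Theorems \ref{thm-affine} and \ref{thm-plus}. \qed

On $S_n$, the number of cycles is a class function, namely $n$ minus the reflection length, and $\Cyc$ is invariant under $\mathbf i$. The statistic $\tCyc$ has neither property in general. The next theorem shows that the loss is unavoidable. Write $rl\text{-}min(\sigma)=|\Rmil\,\sigma\cap[n]|$.

\begin{theo}\label{thm-no}
Let $\theta$ be a bijection on $\tS_n$ that preserves $\Rec$.
\begin{itemize}
\item[\rm(i)] If $n\geq3$, then $rl\text{-}min\circ\theta^{-1}$ is not constant on conjugacy classes. In particular, it is neither the number of finite cycles per period nor a function of the reflection length.
\item[\rm(ii)] If $n=2$, then $\Rmil\circ\theta^{-1}$ is not invariant under $\mathbf i$.
\end{itemize}
\end{theo}

\pf (i) Let $X$ be the set of $\sigma\in\tS_n$ whose only records are $(1,n+1)$ and its translates. Equivalently, $\sigma(1)=n+1$ and $\sigma(i)\leq n$ for $2\leq i\leq n$. Then $\theta(X)=X$. The A-code of an element of $X$ has $a_1=1-n$. Hence exactly one element of $X$ has $rl\text{-}min=n-1$, namely the one with A-code $(1-n,2,3,\ldots,n)$.

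The subgroup of $S_n$ fixing $1$ acts on $X$ by conjugation. If $rl\text{-}min\circ\theta^{-1}$ were a class function, then the unique $\sigma\in X$ at which it equals $n-1$ would be fixed by this action. For $2\leq i\leq n$, write $\sigma(i)=\pi(i)+k_in$ with $\pi(i)\in\{2,\ldots,n\}$. Commuting with the subgroup forces all $k_i$ to have a common value $k$. But then $av(\sigma)=1+(n-1)k$, which is nonzero for $n\geq3$. This is a contradiction.

(ii) An element of $\tS_2$ is determined by any one of its records, so $\theta$ is the identity. The elements $[3,0]$ and $[-1,4]$ are inverse to each other. Their right-to-left minimum letters are the even integers and the odd integers, respectively. \qed

\section{A bijection on signed periodic permutations}

In this section we add signs, and we recover (\ref{finiteB}).

A \emph{signed periodic permutation} is a pair $(\sigma,\varepsilon)$, where $\sigma\in\hS_n$ and $\varepsilon\colon\Z\to\{+,-\}$ has period $n$. We regard $\varepsilon_j$ as the sign of the letter $j$. A \emph{signed code} is a code together with such a function. The signed A-code of $(\sigma,\varepsilon)$ is $(a,\varepsilon)$.

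Define new signs $\delta_j$ by walking along the orbits of $\sigma$. If $j\notin L$, let $\delta_j$ be the product of the signs of the terms after $\beta_j$, up to and including $j$. If $j\in L$, let $\delta_j$ be the product of the signs of the terms after $j$, up to and including the next occurrence of $j^+$. The signed B-code is $(b,\delta)$, and the signed affine B-code is $(\tilde b,\delta)$. If $j$ is the minimum of a finite cycle, then $\delta_j=+$ exactly when the cycle is balanced, that is, when it has an even number of minus signs.

\begin{lemm}\label{lem-sign}
For fixed $\sigma\in\hS_n^+$, the map $\varepsilon\mapsto\delta$ is a bijection. If $(p,j)$ is a record of $\sigma$, then $\delta_j=\varepsilon_j$.
\end{lemm}

\pf Fix $x\in L\cup E$, and consider the terms of the orbit after $x$, up to and including $x^+$. For such a term $y$, let $\pi(y)$ be the product of the signs of these terms up to and including $y$. Then $\pi(x^+)=\delta_x$ if $x\in L$, and $\pi(x^+)=\delta_{x^+}$ if $x\in E$. For the other terms, $\pi(y)=\delta_y$ if $\beta_y=x$, and $\pi(y)=\pi(\beta_y)\delta_y$ otherwise. So $\delta$ determines all these partial products, and hence it determines $\varepsilon$. As there are only $2^n$ sign functions, the map is a bijection.

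A record $(p,j)$ has $p=m_j\leq j$. If $p<j$, then $\beta_j=p=\sigma^{-1}(j)$. If $p=j$, then $j$ is a fixed point. In either case the product defining $\delta_j$ has the single factor $\varepsilon_j$. \qed

We now split the statistics by sign, as Eu, Lo and Wong \cite{ELW} did in the finite case. For $s\in\{+,-\}$, put
$$inv^s=\sum_{j\in[n],\ \varepsilon_j=s}d_{\sigma^{-1}(j)}(\sigma),\qquad
\tsor{}^s=\sum_{j\in[n],\ \delta_j=s}(j-\tilde b_j).$$
Thus $inv^s$ counts the inversions whose larger letter has sign $s$. Let $\Rmil^s$ and $\Rec^s$ be the parts of $\Rmil\,\sigma$ and $\Rec\,\sigma$ in which the letter has sign $s$, and let $\tCyc{}^s=\{j\in\tCyc\,\sigma:\delta_j=s\}$. Define $sor^s$ and $\Cyc^s$ in the same way from $b$ and $\Cyc\,\sigma$. Finally, put
$$\Neg=\{j:\varepsilon_j=-\},\qquad\Neg'=\{j:\delta_j=-\}.$$

\begin{theo}\label{thm-signed}
Let $\widetilde\psi$ be the signed {\rm A-code} followed by the inverse of the signed affine {\rm B-code}. Then $\widetilde\psi$ is a bijection on the signed periodic permutations with $av=0$, and it transforms
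$$(inv^+,inv^-,\Neg,\Rmil^+,\Rmil^-,\Rec^+,\Rec^-)$$
to
$$(\tsor{}^+,\tsor{}^-,\Neg',\tCyc{}^+,\tCyc{}^-,\Rec^+,\Rec^-).$$
With the signed {\rm B-code} in place of the affine one, we obtain a bijection $\psi$ on the signed periodic permutations with $av\geq0$ that preserves $\Rec^+$ and $\Rec^-$. For elements with $av=0$, it transforms the first tuple to the second with the tildes removed.
\end{theo}

\pf By Theorems \ref{thm-A}, \ref{thm-B}, \ref{thm-tB} and Lemma \ref{lem-sign}, the signed codes are bijections. For $av=0$, relation (\ref{acode}) shows that the first five entries of the first tuple are computed from the signed A-code by the same rules that give the first five entries of the second tuple from either signed B-code. By Lemmas \ref{lem-fit} and \ref{lem-sign}, for each of the three signed codes, $\Rec^s$ consists of the records $(c_j,j)$ of the code at which the code has sign $s$. \qed

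The group $B_n$ consists of the pairs $(\sigma,\varepsilon)$ with $\sigma\in S_n$. For these we have $K=0$, and the sequences $(\varepsilon_ja_j)_{j\in[n]}$ and $(\delta_jb_j)_{j\in[n]}$ are the A-code and the B-code of \cite[Section 3]{CGG}. So both $\psi$ and $\widetilde\psi$ restrict to the bijection of Chen, Gong and Guo. Their formulas for $inv_B$ and $sor_B$ in terms of these codes read
\begin{align*}
inv_B&=inv^+-inv^-+\sum_{j\in\Neg\cap[n]}(2j-1),\\
sor_B&=sor^+-sor^-+\sum_{j\in\Neg'\cap[n]}(2j-1).
\end{align*}
The sets ${\rm Rmil_B}$, ${\rm Cyc_B}$ and ${\rm Lmap_B}$ are the intersections with $[n]$ of $\Rmil^+$, of $\Cyc^+$ and of the set of places in $\Rec^+$. Hence (\ref{finiteB}) is the restriction of Theorem \ref{thm-signed} to $B_n$.

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, Affine permutations of type $A$, Electron. J. Combin. 3(2) (1996) R18.

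\bibitem{BBbook} A. Bj\"orner and F. Brenti, Combinatorics of Coxeter Groups, Springer, New York, 2005.

\bibitem{CGG} W.Y.C. Chen, G.Z. Gong and J.J.F. Guo, The sorting index and permutation codes, Adv. Appl. Math. 50 (2013) 367-389; arXiv:1206.0503.

\bibitem{Cori} R. Cori, Indecomposable permutations, hypermaps and labeled Dyck paths, J. Combin. Theory Ser. A 116 (2009) 1326-1343.

\bibitem{ER} R. Ehrenborg and M. Readdy, Juggling and applications to $q$-analogues, Discrete Math. 157 (1996) 107-125.

\bibitem{ELW} S.-P. Eu, Y.-H. Lo and T.-L. Wong, The sorting index on colored permutations and even-signed permutations, Adv. Appl. Math. 68 (2015) 18-50; arXiv:1409.8093.

\bibitem{FH} D. Foata and G.-N. Han, New permutation coding and equidistribution of set-valued statistics, Theoret. Comput. Sci. 410 (2009) 3743-3750.

\bibitem{Petersen} T.K. Petersen, The sorting index, Adv. Appl. Math. 47 (2011) 615-630.

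\bibitem{Poz} S. Poznanovi\'c, The sorting index and equidistribution of set-valued statistics over restricted permutations, J. Combin. Theory Ser. A 125 (2014) 254-272; arXiv:1206.1301.

\bibitem{Stanley} R.P. Stanley, Enumerative Combinatorics, Vol. 1, second edition, Cambridge University Press, 2012.

\bibitem{Wilson} M.C. Wilson, An interesting new Mahonian permutation statistic, Electron. J. Combin. 17 (2010) R147.

\end{thebibliography}
\end{document}
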